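\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HR}{({\rm HR}_{V,W})}

\begin{document}

\title{Bessel systems and a complete characterization of Hardy-Rellich inequalities with radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs of radial weights $V>0$ and $W$, on a ball $B$ or on $\R^n$, for which
\[
\int_B V|\Delta u|^2dx\geq \int_B W|\nabla u|^2dx+(n-1)\int_B\Big(\frac{V}{|x|^2}-\frac{V'}{|x|}\Big)|\nabla u|^2dx
\]
holds for functions $u$ that need not be radial. Ghoussoub--Moradifam and Do--Lam--Lu treated this inequality under additional conditions on the weights. Our criterion needs none of them: it is the solvability of explicit ODE systems that extend the Bessel equation. On $\R^n$, under natural sign and growth assumptions, it amounts to splitting $V$ between two Bessel pairs. We also characterize the weights $V$ for which the radial inequality implies the general one for every $W$. For $n\geq6$ these include all $V$ with $1\leq V\leq 5/4$, however fast they oscillate.
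\end{abstract}

\section{Introduction}

It has been known since the work of Tertikas and Zographopoulos \cite{TZ} that inequalities between the Laplacian and the gradient are not always governed by radial functions. The simplest example is
\[
\int_{\R^n}|\Delta u|^2dx\geq C(n)\int_{\R^n}\frac{|\nabla u|^2}{|x|^2}dx ,
\]
whose best constant among radial functions is $n^2/4$. One has $C(n)=n^2/4$ for $n\geq5$ \cite{TZ}, but $C(4)=3$ and $C(3)=25/36$ \cite{Be,GM}. This paper describes the phenomenon for general radial weights.

Throughout, $n\geq2$ and $B\subset\R^n$ is the ball of radius $0<R\leq\infty$ centered at zero. The weight $V\in C^2(0,R)$ is positive, and $W\in C(0,R)$ may change sign. We study
\[
\HR\qquad \int_BV|\Delta u|^2dx\geq\int_BU|\nabla u|^2dx,\qquad U:=W+(n-1)\Big(\frac V{r^2}-\frac{V'}r\Big),
\]
for $u$ in the class $\D$ of functions of $C_0^\infty(B)$ that are constant near the origin. Under the assumptions of \cite{GM}, this is equivalent to the inequality on all of $C_0^\infty(B)$ (Lemma \ref{origin}). For $d\in\R$, we call $(V,W)$ a {\it $d$-dimensional Bessel pair} if
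\[
(r^{d-1}Vy')'+r^{d-1}Wy=0
\]
has a positive solution on $(0,R)$. We omit the dimension when $d=n$.

The main theorem of Ghoussoub and Moradifam \cite{GM} concerns positive weights satisfying some conditions at the origin. It says that $\HR$ holds for radial functions exactly when $(V,W)$ is a Bessel pair, and that it then holds for all functions provided
\begin{equation}\label{GMc}
W\geq W_V:=V''-\frac{2V'}r+\frac{2V}{r^2}.
\end{equation}
They later asked when the radial inequality implies the general one (\cite[Open problem 6]{GM2}, as reported in \cite{DLL}). The strongest answer that we know is the partial one of Do, Lam and Lu \cite{DLL}. They replaced (\ref{GMc}) by
\begin{equation}\label{DLLc}
V''-\frac{3V'}r-(n-5)\frac V{r^2}\leq0 ,
\end{equation}
or by an integral condition on the pair that follows from either (\ref{GMc}) or (\ref{DLLc}); see Remark \ref{rDLL}. Other sufficient conditions and identities appear in \cite{BGR,HY,K}. For pairs of powers the best constants are known \cite{TZ,GM,CF}.

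Our first theorem removes the additional hypothesis. Put $c_k=k(n+k-2)$ and consider the {\it Bessel system}
\[
({\rm S}_k)\qquad\left\{
\begin{aligned}
(r^{n-1}Vy')'+r^{n-1}\Big(W-\frac{2c_kV}{r^2}\Big)y&=2z,\\
\Big(\frac{z'}y\Big)'+\frac{z^2}{r^{n-1}Vy^2}&=c_kr^{n-3}\Big((c_k+n-7)\frac V{r^2}+\frac{4V'}r-V''-W\Big).
\end{aligned}\right.
\]
For $k=0$ and $z=0$ this is the equation defining a Bessel pair.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item $\HR$ holds for all $u\in\D$.
\item $(V,W)$ is a Bessel pair, and for every $k\geq1$ the system $({\rm S}_k)$ has a solution on $(0,R)$ with $y>0$.
\end{enumerate}
Suppose also that
\begin{equation}\label{whole}
R=\infty,\qquad U>0,\qquad \int_0^1\frac{dr}{r^{n-1}V}=\int_1^\infty\frac{r^{n+1}}{V}\,dr=\infty .
\end{equation}
Then they are equivalent to the following.
\begin{enumerate}
\item[3.] $(V,W)$ is a Bessel pair, and for every $k\geq1$ there are positive $C^1$-functions with $V_1+V_2=V$ such that, for $d=n+2k-2$, the pair $(V_1,\frac kdU)$ is a $d$-dimensional Bessel pair and $(V_2,(1-\frac kd)U)$ is a $(-d)$-dimensional Bessel pair.
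\end{enumerate}
\end{theorem}

If $rV'/V$ is bounded, only finitely many $k$ have to be checked. If $n=2$ and (\ref{whole}) holds, only $k=1$ does. The equivalence of 1 and 2 combines spherical harmonics with the classical Jacobi theory of fourth order equations. Statement 3 rests on a positivity property particular to this problem.

We then turn to the question of Ghoussoub and Moradifam for a fixed $V$. Say that $V$ {\it preserves symmetry} if $\HR$ holds on $\D$ for every $W$ for which it holds for radial functions. Theorem \ref{sym} shows that this happens if and only if
\begin{equation}\label{J}
J_k(f):=\int_0^Rr^{n-5}V\left\{\frac{(2\dot f^2+c_kf^2-f\ddot f)^2}{\dot f^2+c_kf^2}-\big(2\dot f+(n-2)f\big)^2\right\}dr\geq0
\end{equation}
for all $k\geq1$ and $f\in C_0^\infty(0,R)$. Here the dot denotes $r\frac d{dr}$, and the quotient is $0$ where $f=\dot f=0$. The same theorem gives the exact criterion when only nonnegative $W$ are admitted. Neither $W$ nor any derivative of $V$ occurs in (\ref{J}), and we draw the following consequences.
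\begin{itemize}
\item $V$ preserves symmetry if $(V,W_V)$ is a Bessel pair. Thus, if (\ref{GMc}) holds for one Bessel pair $(V,W)$, it can be dropped for all the others.
\item That condition is not necessary. For $n\geq6$, every $V$ with $1\leq V\leq\frac54$ preserves symmetry. Rapidly oscillating weights of this kind violate the sufficient conditions of \cite{GM,DLL}.
\item $r^\gamma$ preserves symmetry if and only if $(\gamma-2)^2\leq n-1+\frac14(n+\gamma-4)^2$.
\end{itemize}
Criterion (\ref{J}) is a family of one-dimensional inequalities, and we do not reduce it to an ODE. Appendix (B) shows that no fixed finite set of values of $k$ is enough, either in (\ref{J}) or in Theorem \ref{main}.

\section{General Hardy-Rellich inequalities}

We write $t=\log r$, so that the dot is $d/dt$, and set
\[
N=n-2,\qquad \omega=r^{n-4}V,\qquad \sigma=\frac{rV'}V-2,\qquad\hbox{whence}\quad\dot\omega=(N+\sigma)\omega .
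\]
Integrals without limits are over $0<r<R$. Define
\begin{align*}
F_0(\phi)&=\int r^{n-1}(V\phi'^2-W\phi^2)\,dr,\\
F_k(f)&=\int\omega(\ddot f+N\dot f-c_kf)^2dt-\int r^{n-3}U(\dot f^2+c_kf^2)\,dr\qquad(k\geq1).
\end{align*}
We write $F_k\geq0$ if the form is nonnegative on $C_0^\infty(0,R)$. The next result contains the first half of Theorem \ref{main}.

\begin{theorem}\label{modes}
\begin{enumerate}
\item $\HR$ holds for the radial functions in $\D$ if and only if $(V,W)$ is a Bessel pair. It holds on $\D$ if and only if, in addition, $F_k\geq0$ for all $k\geq1$.
\item For $k\geq1$, we have $F_k\geq0$ if and only if $({\rm S}_k)$ has a solution with $y>0$. In that case
\[
F_k(f)=\int r^{n-1}V\Big(f''-\frac{y'}yf'+\frac{zf}{r^{n-1}Vy}\Big)^2dr .
\]
\item If $(V,W)$ is a Bessel pair and $2-k\leq rV'/V\leq n+k$ on $(0,R)$, then $F_k\geq0$.
\end{enumerate}
\end{theorem}

In the unweighted case, part 3 covers all $k\geq2$. This gives the following, in which the reduction to $k=0,1$ is already in \cite{DLL}.

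\begin{corollary}
$({\rm HR}_{1,W})$ holds on $\D$ if and only if $(1,W)$ is a Bessel pair and $({\rm S}_1)$ has a solution with $y>0$.
\end{corollary}

The proof uses two lemmas. The first is classical \cite[Chapter XI, \S6]{H}.

\begin{lemma}\label{hardy}
Let $d\in\R$, let $V$ be positive and $C^1$, and let $W$ be continuous. Then $(V,W)$ is a $d$-dimensional Bessel pair if and only if $\int r^{d-1}(V\phi'^2-W\phi^2)dr\geq0$ for all $\phi\in C_0^\infty(0,R)$. If $y$ is a positive solution, this integral equals $\int r^{d-1}V(\phi'-\phi y'/y)^2dr$ for every compactly supported Lipschitz function $\phi$.
\end{lemma}

The second rearranges computations made in \cite{GM,DLL}.

\begin{lemma}\label{ident}
For compactly supported Lipschitz $\phi$,
\begin{align}
F_0(\phi/r)&=\int\omega(\dot\phi+N\phi)^2dt-\int r^{n-3}U\phi^2dr\label{F0a}\\
&=\int\Big\{r^{n-3}V\phi'^2+r^{n-5}\big((n-3)V+rV'-r^2W\big)\phi^2\Big\}dr.\label{F0b}
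\end{align}
For $k\geq1$ and $f\in C_0^\infty(0,R)$,
\begin{equation}\label{dec}
F_k(f)=F_0(f')+c_kF_0(f/r)+c_kH_k(f),
\end{equation}
where
\begin{align}
H_k(f)&=\int\omega\big\{(c_k-N^2)f^2-2f\ddot f-\dot f^2-4Nf\dot f\big\}dt\label{H1}\\
&=\int\omega\big\{(\dot f+\sigma f)^2+(k+\sigma)(k+N-\sigma)f^2\big\}dt\label{H2}\\
&=\int\Big\{r^{n-3}Vf'^2+r^{n-5}\big((c_k-4)V+3rV'-r^2V''\big)f^2\Big\}dr.\label{H3}
\end{align}
\end{lemma}
{\bf Proof:} For (\ref{F0a}) and (\ref{F0b}), expand the squares and integrate the terms in $\phi\phi'$ by parts. Applying (\ref{F0a}) to $\phi=\dot f$ and to $\phi=f$ gives (\ref{dec}) with $H_k$ as in (\ref{H1}). Integrating the term in $f\ddot f$ by parts, we get
\[
H_k(f)=\int\omega\{\dot f^2+2(\sigma-N)f\dot f+(c_k-N^2)f^2\}dt .
\]
Adding $N\int\frac d{dt}(\omega f^2)dt=0$ yields (\ref{H2}). Integrating the middle term by parts instead yields $\int\omega\{\dot f^2+(c_k-\sigma^2-\dot\sigma)f^2\}dt$. This is (\ref{H3}), because $(\sigma^2+\dot\sigma)V=r^2V''-3rV'+4V$. \hfill$\Box$

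\medskip
\noindent{\bf Proof of Theorem \ref{modes}:} 1) Expand $u\in\D$ as $\sum f_{k,l}(r)Y_{k,l}$ in an orthonormal basis of spherical harmonics, with $Y_{k,l}$ of degree $k$, and let $f_0$ be the coefficient of degree zero. The functions $f_0'$ and $f_{k,l}$, $k\geq1$, belong to $C_0^\infty(0,R)$, and each of them can be prescribed arbitrarily in that space. Parseval's identity and (\ref{F0a}) give
\[
\int_B\big(V|\Delta u|^2-U|\nabla u|^2\big)dx=F_0(f_0')+\sum_{k\geq1}\sum_lF_k(f_{k,l}).
\]
The claim follows from Lemma \ref{hardy}.

2) By (\ref{F0b}), (\ref{dec}) and (\ref{H3}), we have $F_k(f)=\int(pf''^2+q_1f'^2+q_0f^2)dr$. Here $p=r^{n-1}V$, $q_1=r^{n-3}(2c_kV-r^2W)$, and $q_0$ is the right side of the second equation of $({\rm S}_k)$. Apply Proposition \ref{jacobi}.

3) The hypothesis says that $-k\leq\sigma\leq k+N$. Hence $H_k\geq0$ by (\ref{H2}), and $F_k\geq0$ by (\ref{dec}). \hfill$\Box$

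\begin{remark}\label{rDLL}\rm
In this notation, the integral condition of \cite{DLL} is
\begin{equation}\label{DLLi}
F_0(f/r)+H_1(f)\geq0\qquad\hbox{for all }f\in C_0^\infty(0,R).
\end{equation}
For a Bessel pair it is sufficient, by (\ref{dec}) and $H_k\geq H_1$. It is not necessary; see Remark \ref{osc}.
\end{remark}

\subsection{Test functions near the origin}

\begin{lemma}\label{origin}
Assume, as in \cite{GM}, that $W\geq0$ and that $\lim_{r\to0}r^\alpha V(r)=0$ for some $\alpha<n-2$. If $\HR$ holds on $\D$, then it holds on $C_0^\infty(B)$, the term containing $V'$ being read as an improper integral at the origin.
\end{lemma}
{\bf Proof:} Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For $u\in C_0^\infty(B)$ and small $\epsilon$, the function $u_\epsilon=u(0)+\eta(|x|/\epsilon)(u-u(0))$ lies in $\D$. We have $|\nabla u_\epsilon|\leq C$ and $|D^2u_\epsilon|\leq C/|x|$, uniformly in $\epsilon$.

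Put $G_\epsilon(r)=\int_{S^{n-1}}|\nabla u_\epsilon(r\xi)|^2d\xi$. Then $-\int r^{n-2}V'G_\epsilon\,dr=\int V(r^{n-2}G_\epsilon)'dr$. The same holds for $u$, since $r^{n-2}V\to0$. After this substitution, all integrands involving $V$ are bounded by $Cr^{n-3}V$, which is integrable near $0$. Let $\epsilon\to0$, using dominated convergence for these terms and Fatou's lemma for the term in $W$. \hfill$\Box$

\section{Hardy-Rellich inequalities on the whole space}

For $k\geq1$ put $d=n+2k-2$ and $\theta=k/d\in(0,1)$. Say that $V$ {\it splits at level $k$} if $V=V_1+V_2$ as in statement 3 of Theorem \ref{main}. Together with Theorem \ref{modes}, the following result completes the proof of Theorem \ref{main}.

\begin{theorem}\label{split}
If $V$ splits at level $k$, then $F_k\geq0$. Under (\ref{whole}) the converse holds. If (\ref{whole}) holds and $n=2$, then $F_1\geq0$ implies $F_k\geq0$ for all $k\geq1$.
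\end{theorem}

We start with a change of unknown. For $f\in C_0^\infty(0,R)$ let
\[
a=r^{1-k}\Big(f'+\frac{n+k-2}rf\Big),\qquad b=r^{n+k-1}\Big(f'-\frac krf\Big).
\]
Direct computation gives
\begin{gather*}
r^{k-1}a'=r^{1-n-k}b'=f''+\frac{n-1}rf'-\frac{c_k}{r^2}f,\\
r^{n-1}\Big(f'^2+\frac{c_k}{r^2}f^2\Big)=\theta r^{d-1}a^2+(1-\theta)r^{-d-1}b^2 .
\end{gather*}
Hence $b'=r^da'$, and for any decomposition $V=V_1+V_2$,
\begin{equation}\label{ab}
F_k(f)=\int r^{d-1}\big(V_1a'^2-\theta Ua^2\big)dr+\int r^{-d-1}\big(V_2b'^2-(1-\theta)Ub^2\big)dr .
\end{equation}
Conversely, any $a,b\in C_0^\infty(0,R)$ with $b'=r^da'$ arise in this way from $f=(r^ka-r^{2-n-k}b)/d$.

\begin{lemma}\label{free}
Assume (\ref{whole}), and put $a_g(r)=\int_r^\infty g\,ds$ and $b_g(r)=\int_0^rs^dg\,ds$. Then $F_k\geq0$ if and only if, for all $g\in C_0^\infty(0,\infty)$,
\begin{equation}\label{pos}
\theta\int r^{d-1}Ua_g^2\,dr+(1-\theta)\int r^{-d-1}Ub_g^2\,dr\leq\int r^{d-1}Vg^2dr .
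\end{equation}
\end{lemma}
{\bf Proof:} By (\ref{ab}) with $g=a'$, the condition $F_k\geq0$ is exactly (\ref{pos}) for those $g$ with $\int g\,ds=\int s^dg\,ds=0$. We must remove these two constraints.

Since $d\geq n$, (\ref{whole}) gives $\int_0^1r^{1-d}V^{-1}dr=\int_1^\infty r^{d+1}V^{-1}dr=\infty$. So there are nonnegative $\phi_j\in C_0^\infty(0,1/j)$ and $\psi_j\in C_0^\infty(j,\infty)$ that tend to $0$ in $L^2(r^{d-1}Vdr)$ and satisfy $\int\phi_j\,ds=\int s^d\psi_j\,ds=1$. Note that $\int s^d\phi_j\,ds\leq j^{-d}$ and $\int\psi_j\,ds\leq j^{-d}$.

Given $g$, we can therefore choose bounded sequences $\mu_j,\nu_j$ such that $g_j=g-\mu_j\phi_j-\nu_j\psi_j$ satisfies both constraints. Then $g_j\to g$ in $L^2(r^{d-1}Vdr)$, while $a_{g_j}\to a_g$ and $b_{g_j}\to b_g$ pointwise. Fatou's lemma gives (\ref{pos}). \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{split}:} The first assertion follows from (\ref{ab}) and Lemma \ref{hardy}.

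For the converse we construct a positive test function, as in the converse of Schur's test. Assume (\ref{pos}). Its left side is $\iint K(r,s)g(r)g(s)\,dr\,ds$, where
\[
K(r,s)=\theta\int_0^{\min(r,s)}\tau^{d-1}U\,d\tau+(1-\theta)(rs)^d\int_{\max(r,s)}^\infty\tau^{-d-1}U\,d\tau .
\]
Both integrals converge, as one sees by taking a nonzero $g\geq0$ in (\ref{pos}). Thus $K$ is positive, continuous and symmetric.

For $j\geq2$ let $I_j=[1/j,j]$. The operator $g\mapsto(r^{d-1}V)^{-1}\int_{I_j}K(r,s)g(s)ds$ is compact and self-adjoint on $L^2(I_j,r^{d-1}Vdr)$. Its largest eigenvalue $\lambda_j$ lies in $(0,1]$ by (\ref{pos}), and is nondecreasing in $j$. Since $K>0$, it has a positive continuous eigenfunction $g$. Extend $g$ by zero, and put $a=a_g$, $b=b_g$,
\[
P(r)=\theta\int_0^rs^{d-1}Ua\,ds,\qquad Q(r)=(1-\theta)\int_r^\infty s^{-d-1}Ub\,ds .
\]
Then $\int K(r,s)g(s)ds=P+r^dQ$. So in the interior of $I_j$, the vector $(a,b,P,Q)$ is a positive solution of the linear system
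\begin{equation}\label{lin}
\begin{gathered}
a'=-g,\quad b'=r^dg,\quad P'=\theta r^{d-1}Ua,\quad Q'=-(1-\theta)r^{-d-1}Ub,\\
\hbox{where}\quad g=\frac{P+r^dQ}{\lambda r^{d-1}V}
\end{gathered}
\end{equation}
and $\lambda=\lambda_j$. Normalize these vectors to have length one at $r=1$, and pass to a subsequence that converges there. By continuous dependence, we obtain a nontrivial nonnegative solution of (\ref{lin}) on $(0,\infty)$, with $\lambda=\lim\lambda_j\in(0,1]$.

All four components are positive. Indeed, each is monotone, so a component that vanishes at a point vanishes on an interval. If it is $P$ or $Q$, then $a$ or $b$ vanishes on that interval. If $a$ or $b$ vanishes on an interval, then $g=0$ there, so $P=Q=0$ and then $a=b=0$. This is impossible for a nontrivial solution.

Now define
\[
V_1=\frac{P}{P+r^dQ}\,V,\qquad V_2=\frac{r^dQ}{P+r^dQ}\,V .
\]
Then $r^{d-1}V_1a'=-P/\lambda$ and $r^{-d-1}V_2b'=Q/\lambda$. Differentiating, we see that $(V_1,\theta U/\lambda)$ and $(V_2,(1-\theta)U/\lambda)$ are Bessel pairs of dimensions $d$ and $-d$, with positive solutions $a$ and $b$. Since $\lambda\leq1$ and $U>0$, Lemma \ref{hardy} allows us to replace $\lambda$ by $1$.

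Finally, let $n=2$, so that $\theta=\frac12$. In terms of $h=r^{k-1}g$, inequality (\ref{pos}) reads
\[
\frac12\int rU\Big\{\Big(\int_r^\infty\Big(\frac rs\Big)^{k-1}h\,ds\Big)^2+\Big(\int_0^r\Big(\frac sr\Big)^{k+1}h\,ds\Big)^2\Big\}dr\leq\int rVh^2dr .
\]
Both kernels decrease with $k$. The case $k=1$, applied by approximation to $|h|$, implies all the others. \hfill$\Box$

\begin{remark}\rm
On a bounded ball, splitting is sufficient but not necessary. Take the unit disc and $V\equiv1$, and let $U\equiv j_{1,1}^2\approx14.68$ be the first buckling eigenvalue of the disc, so that $\HR$ holds. A splitting at level $1$ would make $(1,U/2)$ a two-dimensional Bessel pair on $(0,1)$. This would force $U/2\leq j_{0,1}^2\approx5.78$, which is false.
\end{remark}

\section{The symmetrization principle}

For $k\geq1$ and $f\in C_0^\infty(0,R)$ put
\[
\varrho=(\dot f^2+c_kf^2)^{1/2},\qquad \rho=\frac\varrho r,\qquad A=\frac{2\dot f^2+c_kf^2-f\ddot f}{\varrho},
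\]
with $A=0$ where $\varrho=0$. Then $|A|\leq2\varrho+|\ddot f|$, and $J_k(f)=\int\omega\{A^2-(2\dot f+Nf)^2\}dt$. The function $\rho$ is Lipschitz with compact support, and $\rho^2$ is smooth. Up to a constant factor, $\rho$ is the quadratic mean of $|\nabla(fY_{k,l})|$ over spheres. Passing to such means is a standard device for first order inequalities.

Let $s$ be a primitive of $1/(r^{n-1}V)$. It maps $(0,R)$ onto an open interval $I$, and
\[
\E(\phi):=\int r^{n-1}V\phi'^2dr=\int_I\phi_s^2\,ds .
\]
We denote by $\hat\rho$ the least concave majorant of $\rho$ as a function of $s\in I$.

\begin{theorem}\label{sym}
\begin{enumerate}
\item $\HR$ holds on $\D$ for every Bessel pair $(V,W)$ if and only if $J_k(f)\geq0$ for all $k\geq1$ and $f\in C_0^\infty(0,R)$.
\item $\HR$ holds on $\D$ for every Bessel pair $(V,W)$ with $W\geq0$ if and only if
\[
c_kJ_k(f)\geq\E(\hat\rho)-\E(\rho)\qquad\hbox{for all $k\geq1$ and $f\in C_0^\infty(0,R)$.}
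\]
\end{enumerate}
\end{theorem}

If $V$ belongs to some Bessel pair with $W>0$, then part 2 is unchanged when $W\geq0$ is replaced by $W>0$, as one sees by taking convex combinations. This is the setting of \cite{GM}. The theorem rests on an identity and a duality formula.

\begin{lemma}\label{key}
$F_k(f)=F_0(\rho)+c_kJ_k(f)$.
\end{lemma}
{\bf Proof:} Write $c=c_k$, and consider the plane vectors
\[
v=(\dot f,\sqrt c\,f),\qquad w=(\ddot f-cf,\,2\sqrt c\,\dot f).
\]
Where $\varrho=|v|>0$, the component of $w$ along $v$ is $\dot f(\ddot f+cf)/\varrho=\dot\varrho$. Its component along $(-\sqrt cf,\dot f)$ is $\sqrt cA$. Computing $|w+Nv|^2$ in the two frames gives
\[
(\ddot f+N\dot f-cf)^2+c(2\dot f+Nf)^2=(\dot\varrho+N\varrho)^2+cA^2 .
\]
Almost everywhere on $\{\varrho=0\}$ we have $\ddot f=\dot\varrho=0$, so the identity holds there too. Multiply by $\omega$, integrate, and use (\ref{F0a}) with $\phi=\varrho$. \hfill$\Box$

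\begin{lemma}\label{dual}
The supremum of $\int r^{n-1}W\rho^2dr$ over all $W$ such that $(V,W)$ is a Bessel pair is $\E(\rho)$. The supremum over those with $W\geq0$ is $\E(\hat\rho)$.
\end{lemma}
{\bf Proof:} A positive $y\in C^2(0,R)$ defines a Bessel pair $(V,W_y)$ by $r^{n-1}W_y=-(r^{n-1}Vy')'/y$. By Lemma \ref{hardy}, the first supremum is at most $\E(\rho)$. For $y=(\rho^2+\epsilon)^{1/2}$ the same lemma gives
\[
\E(\rho)-\int r^{n-1}W_y\rho^2dr=\int r^{n-1}V\rho'^2\Big(\frac\epsilon{\rho^2+\epsilon}\Big)^2dr .
\]
This tends to $0$ with $\epsilon$, because $\rho'=0$ almost everywhere on $\{\rho=0\}$.

For the second claim assume $\rho\not\equiv0$. The function $\hat\rho$ is positive and bounded. It is affine in $s$ on each component of $\{\hat\rho>\rho\}$, and in particular near both ends of $I$. It is constant near an infinite end and tends to zero at a finite end. Therefore $\mu=-\hat\rho_{ss}$ is a nonnegative measure with compact support in $\{\hat\rho=\rho\}$, and $\int\hat\rho\,d\mu=\E(\hat\rho)$.

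By altering $\hat\rho$ near the ends, we obtain compactly supported Lipschitz functions $\phi\geq\rho$ with $\E(\phi)$ arbitrarily close to $\E(\hat\rho)$. For a Bessel pair with $W\geq0$,
\[
\int r^{n-1}W\rho^2dr\leq\int r^{n-1}W\phi^2dr\leq\E(\phi).
\]
So the supremum is at most $\E(\hat\rho)$.

Conversely, extend $\hat\rho$ affinely beyond $I$, and let $y$ be its mollification in $s$ by a narrow even kernel. Then $y$ is concave and agrees with $\hat\rho$ near the ends of $I$. Hence $y>0$ on $I$ and $W_y\geq0$. As the kernel shrinks,
\[
\int r^{n-1}W_y\rho^2dr=\int_I\frac{\rho^2}y(-y_{ss})\,ds\longrightarrow\int\frac{\rho^2}{\hat\rho}\,d\mu=\int\hat\rho\,d\mu=\E(\hat\rho).
\]
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{sym}:} By Lemma \ref{key},
\[
F_k(f)=c_kJ_k(f)+\E(\rho)-\int r^{n-1}W\rho^2dr ,
\]
and only the last term depends on $W$. Take the infimum over each of the two classes of $W$ by Lemma \ref{dual}, and apply part 1 of Theorem \ref{modes}. \hfill$\Box$

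\subsection{A Bessel pair criterion}

Inserting $A^2\geq2A\varrho-\varrho^2$ in $J_k$ and comparing with (\ref{H1}), we find
\begin{equation}\label{JH}
J_k(f)\geq H_k(f)\geq H_1(f).
\end{equation}
By (\ref{F0b}) and (\ref{H3}), $H_1(f)$ is the form $F_0(f/r)$ computed with $W=W_V$. Lemma \ref{hardy} now gives the following.

\begin{corollary}\label{bes}
If $(V,W_V)$ is a Bessel pair, then $V$ preserves symmetry.
\end{corollary}

The hypothesis holds if some Bessel pair $(V,W)$ satisfies (\ref{GMc}). By (\ref{H3}) it also holds under (\ref{DLLc}). This corollary can be deduced from the condition (\ref{DLLi}) of \cite{DLL} as well. The next one, for $\Lambda>1$, cannot.

\subsection{The case of weights comparable to a power}

\begin{corollary}\label{rough}
Let $\gamma\in\R$ and $\kappa=(n+\gamma-4)/2$.
\begin{enumerate}
\item Suppose that $1\leq\Lambda\leq\frac54$ and $\Lambda(\gamma-2)^2\leq n-1+\kappa^2$. Then every $V$ with $r^\gamma\leq V\leq\Lambda r^\gamma$ preserves symmetry. For $\gamma=0$ one may take $\Lambda=\frac{17}{16}$ if $n=5$, and $\Lambda=\frac54$ if $n\geq6$.
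\item If $(\gamma-2)^2>n-1+\kappa^2$, then $r^\gamma$ does not preserve symmetry, even if only $W\geq0$ are admitted.
\end{enumerate}
\end{corollary}
{\bf Proof:} Write $f=e^{-\kappa t}h$. For the weight $r^\gamma$ we have $\omega=e^{2\kappa t}$ and $\sigma=\gamma-2$, so that
\begin{align*}
H_k(f)&=\int\{\dot h^2+(c_k+\kappa^2-(\gamma-2)^2)h^2\}dt,\\
\int\omega(2\dot f+Nf)^2dt&=\int\{4\dot h^2+(\gamma-2)^2h^2\}dt .
\end{align*}

1) For $V$ as in the statement, we use its two bounds and then (\ref{JH}) for the weight $r^\gamma$. This gives
\begin{align*}
J_k(f)&\geq\int e^{2\kappa t}\{A^2-\Lambda(2\dot f+Nf)^2\}dt\\
&\geq\int\{(5-4\Lambda)\dot h^2+(c_k+\kappa^2-\Lambda(\gamma-2)^2)h^2\}dt\geq0 .
\end{align*}

2) Take $W=(\kappa+1)^2r^{\gamma-2}$, which gives a Bessel pair with $y=r^{-\kappa-1}$. Take $h=\chi(\delta t)$ with $0\neq\chi\in C_0^\infty(-2,-1)$. As $\delta\to0$, Lemma \ref{hardy} shows that $F_0(f')$ and $F_0(f/r)$ are $O(\delta)$, while $H_1(f)\to-\infty$. By (\ref{dec}), $F_1(f)<0$ for small $\delta$. \hfill$\Box$

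\begin{remark}\label{osc}\rm
With $\Lambda>1$ as in part 1, let $V=r^\gamma\big(1+\frac{\Lambda-1}2(1+\sin\nu t)\big)$. Fix $U$ and a smooth compactly supported $h\not\equiv0$, and put $f=h/\sqrt\omega$. Then $\sqrt\omega\dot f=-\frac12\sigma h+O(1)$ as $\nu\to\infty$. By (\ref{H2}) and (\ref{F0a}),
\[
H_1(f)=-\frac34\int\sigma^2h^2dt+O(\nu),\qquad F_0(f/r)=\frac14\int\sigma^2h^2dt+O(\nu),
\]
and $\int\sigma^2h^2dt$ is of exact order $\nu^2$. So for large $\nu$, both (\ref{DLLi}) and the hypothesis of Corollary \ref{bes} fail, although $V$ preserves symmetry. Taking $U=0$, for which $\HR$ is trivially true, shows that (\ref{DLLi}) is not necessary.
\end{remark}

\section{Appendix (A): Solvability of Bessel systems}

The following is a scalar form of the classical Riccati criterion for disconjugacy; see \cite[Chapter 2]{C} and, for fourth order equations, \cite{LN}. We include a proof for open intervals.

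\begin{proposition}\label{jacobi}
Let $p\in C^1(0,R)$ be positive, and let $q_0,q_1$ be continuous. The form $F(f)=\int(pf''^2+q_1f'^2+q_0f^2)dr$ is nonnegative on $C_0^\infty(0,R)$ if and only if the system
\[
(py')'-q_1y=2z,\qquad\Big(\frac{z'}y\Big)'+\frac{z^2}{py^2}=q_0
\]
has a solution on $(0,R)$ with $y>0$. In that case $F(f)=\int p\big(f''-\frac{y'}yf'+\frac z{py}f\big)^2dr$.
\end{proposition}
{\bf Proof:} The substitution $P_{11}=z'/y$, $P_{12}=-z/y$, $P_{22}=py'/y$ turns the system into
\begin{equation}\label{ric}
P_{11}'=q_0-\frac{P_{12}^2}p,\quad P_{12}'=-P_{11}-\frac{P_{12}P_{22}}p,\quad P_{22}'=q_1-2P_{12}-\frac{P_{22}^2}p .
\end{equation}
Conversely, a solution of (\ref{ric}) gives a solution $y=\exp\int P_{22}/p$, $z=-P_{12}y$ of the system. If (\ref{ric}) holds, the integrand of $F$ equals
\[
p\Big(f''-\frac{P_{12}f+P_{22}f'}p\Big)^2+\big(P_{11}f^2+2P_{12}ff'+P_{22}f'^2\big)' .
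\]
This proves sufficiency and the identity.

Assume now that $F\geq0$. With $X=(f,f')$ and $Y=(q_1f'-(pf'')',\,pf'')$, the Euler equation of $F$ is the linear system
\[
X'=(X_2,\,Y_2/p),\qquad Y'=(q_0X_1,\,q_1X_2-Y_1).
\]
If $f$ is a solution and $g\in H^2(r_0,r)$, the bilinear form of $F$ on $[r_0,r]$ is
\begin{equation}\label{green}
F_{[r_0,r]}(f,g)=\big[Y\cdot(g,g')\big]_{r_0}^r .
\end{equation}

We first note that $F(f)>0$ for every nonzero $f\in H_0^2(r_0,r)$, where $0<r_0<r<R$. Otherwise the extension of $f$ by zero would minimize $F$ on a larger interval. It would then solve the Euler equation and vanish on an open set, so it would be zero.

By (\ref{green}), a solution with $X(r_0)=X(r)=0$ is therefore trivial. Hence the solutions with $X(r_0)=0$ satisfy $Y(r)=P^{r_0}(r)X(r)$ for a $C^1$ matrix function $P^{r_0}$ on $(r_0,R)$. It is symmetric by (\ref{green}), and differentiating $Y=P^{r_0}X$ shows that it solves (\ref{ric}). Moreover, (\ref{green}) and the positivity just proved give
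\[
P^{r_0}(r)\xi\cdot\xi=\min\big\{F_{[r_0,r]}(f);\ f\in H^2(r_0,r),\ X(r_0)=0,\ X(r)=\xi\big\}.
\]
Extending competitors by zero, we see that $P^{r_0}(r)$ does not increase as $r_0\downarrow0$.

For a lower bound, let $r$ range over a compact set, and choose $\chi\in C_0^\infty(0,R)$ equal to $1$ near that set. Continue the minimizer to $\tau>r$ by $\chi(\tau)(\xi_1+\xi_2(\tau-r))$. Since $F\geq0$, we get $P^{r_0}(r)\xi\cdot\xi\geq-C|\xi|^2$, with $C$ independent of $r_0$ and $r$.

Thus $P^{r_0}$ converges as $r_0\downarrow0$, pointwise and boundedly on compact sets. Passing to the limit in the integrated form of (\ref{ric}) gives a solution on all of $(0,R)$. \hfill$\Box$

\section{Appendix (B): The role of high modes}

The first example uses the resonance of power weights with harmonic functions, which is known from \cite{CM}. Its weights satisfy the standing hypotheses of \cite{GM}.

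\begin{proposition}
Let $j\geq1$, $\gamma=n+2j$, $V=r^\gamma$ and $U=\frac12r^{\gamma-2}$. Then $W>0$, $(V,W)$ is a Bessel pair, and $({\rm S}_k)$ has a solution with $y>0$ exactly when $k\neq j$.
\end{proposition}
{\bf Proof:} The pair $(r^\gamma,\lambda r^{\gamma-2})$ is a $d$-dimensional Bessel pair whenever $\lambda\leq(d+\gamma-2)^2/4$. Here $W=(\frac12+(n-1)(n+2j-1))r^{\gamma-2}$, and this coefficient is less than $(n+j-1)^2$. So $(V,W)$ is a Bessel pair.

In dimensions $\pm(n+2k-2)$ the thresholds are $(n+k+j-2)^2$ and $(j-k)^2$. Both are at least $1$ if $k\neq j$, so $V_1=V_2=V/2$ is a splitting at level $k$.

For $k=j$ take $f=r^{2-n-j}\chi(\delta t)$ with $0\neq\chi\in C_0^\infty(-2,-1)$. As $\delta\to0$, the first integral in $F_j(f)$ is $O(\delta)$, while the second is of exact order $1/\delta$. \hfill$\Box$

\begin{proposition}
Let $n=2$ and $R=\infty$. For every integer $K\geq1$ there is a smooth $V$ such that $J_k\geq0$ for $1\leq k\leq K$, although $V$ does not preserve symmetry.
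\end{proposition}
{\bf Proof:} Put $M=5.2$ and $j=42K$, and let $0<\eta\leq1$. Choose a smooth function $m(t)$ with $1\leq m\leq M$, such that $m=M$ for $|jt|\leq\frac\pi4$ and $m=1$ for $|jt|\geq(1+\eta)\frac\pi4$. Let $V=r^2/m$. Then $\omega=1/m$, $N=0$ and $c_k=k^2$.

From $A^2/m\geq2A\varrho-m\varrho^2$ and an integration by parts,
\[
J_k(f)\geq\int\Big\{\Big(6-m-\frac4m\Big)\dot f^2+k^2(2-m)f^2\Big\}dt .
\]
We have $6-m-4/m\geq\frac1{36}$ on $[1,M]$, and $\int(m-1)dt\leq(M-1)\pi/j\leq14/j$. Since $\|f\|_\infty^2\leq\|f\|_2\|\dot f\|_2$, with norms taken in $t$, it follows that
\[
J_k(f)\geq\Big(\frac k3-\frac{14k^2}j\Big)\|f\|_\infty^2\geq0\qquad\hbox{for }k\leq K.
\]

For $k=j$, take $f=\cos jt$ on $|jt|\leq\frac\pi4$ and $f=2^{-1/2}e^{\pi/4-|jt|}$ elsewhere. This is a positive function in $H^2(\R)$. The quantity $A^2-4\dot f^2$ equals $4j^2\cos^2jt$ on the first set and $-2j^2f^2$ on the second. Hence, as $\eta\to0$,
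\[
J_j(f)\to j\Big(\frac{\pi+2}M-1\Big)<0 .
\]
Fix $\eta$ with $J_j(f)<0$, and approximate $f$ in $H^2(\R)$ by smooth compactly supported functions. Since $f>0$ and $|A|\leq2\varrho+|\ddot f|$, the values of $J_j$ converge to $J_j(f)$. Theorem \ref{sym} concludes the proof. \hfill$\Box$

\end{document}
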